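\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newenvironment{claim}{\par\medskip\noindent\textbf{Claim:}\space}{\par}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\pit{{\mathbb P}}
\def\Lef{{\mathbb L}}
\def\OO{{\mathcal O}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\V{{\mathcal V}}
\def\h{{\mathfrak h}}
\def\Ser{{\mathsf S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[The motive of the surface of bitangents]{THE MOTIVES OF THE SURFACE OF BITANGENTS AND OF MODULI SPACES ON FANO THREEFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

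\begin{abstract}
We show that the surface of bitangents of a quartic surface and the singular locus of an EPW sextic have finite-dimensional Chow motives. They are the first members of a series of unbounded dimension: the quotients, by the Serre involution, of the smooth even-dimensional Bridgeland moduli spaces on a quartic double solid or a Gushel--Mukai threefold. All of these have motives of Abelian type. So do all moduli spaces of primitive class on a cubic threefold, the smallest of which is the Fano surface of lines.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\C$. Let $X$ be a smooth cubic threefold, quartic double solid or Gushel--Mukai threefold, and let $J$ be its intermediate Jacobian. For a cubic, Diaz \cite{D} showed that the Fano surface of lines has a finite-dimensional motive in the sense of Kimura, with $\h^2$ isomorphic to $\h^2(J)$. This is of interest because that surface has $p_g>0$ and is not dominated by a product of curves. The Fano surface is the smallest moduli space of stable objects in the Kuznetsov component $\Ku(X)\subset D^b(X)$. Our aim is to extend Diaz's theorem to the other moduli spaces and to the other two kinds of threefold.

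Fix a Serre-invariant stability condition on $\Ku(X)$. For a primitive numerical class $v$, let $M(v)$ be the moduli space of stable objects of class $v$ and fixed phase. Its expected dimension is $1-\chi(v,v)$. We say that a Chow motive is {\em generated by} a variety $Z$ if it is a summand of a finite sum of Tate twists of the motives $\h(Z^n)$. A motive generated by $J$ is of Abelian type, hence finite-dimensional.

When $X$ is not a cubic, the Serre functor of $\Ku(X)$ is $\tau[2]$ for an involution $\tau$, which acts on $M(v)$. The main result is the following.

\begin{Thm}\label{1} Let $v$ be primitive and put $m=1-\chi(v,v)$.
\begin{enumerate}[label=(\alph*)]
\item\label{cubic} If $X$ is a cubic threefold, then $\h(M(v))$ is generated by $J$.
\item\label{enriques} Let $X$ be a quartic double solid or a Gushel--Mukai threefold. Suppose that $M(v)$ is smooth and projective of pure dimension $m$, as it is for general $X$. Then $\tau$ acts freely on $M(v)$, and the motive
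$$\Big(M(v),\ \tfrac12\big(\Delta+(-1)^m\Gamma_\tau\big),\ 0\Big)$$
is generated by $J$. In particular, if $m$ is even, the smooth projective variety $M(v)/\tau$ has a motive of Abelian type.
\end{enumerate}
\end{Thm}

The dimensions that occur are $a^2+ab+b^2+1$ in \ref{cubic} and $a^2+b^2+1$ in \ref{enriques}, for coprime integers $a$ and $b$. For $m=2$, part \ref{enriques} concerns two classical families of smooth projective surfaces $Y$:
\begin{enumerate}[label=(\roman*)]
\item\label{bit} the surface of bitangents of a smooth quartic in $\pit^3$ containing no line;
\item\label{epw} the EPW surface $Y^{\geq 2}_W$ of a Lagrangian $W\subset\wedge^3\C^6$ with no decomposable vector and with $Y_W^{\geq 3}=\emptyset$. This is the singular locus of the EPW sextic of $W$.
\end{enumerate}
Both are regular surfaces of general type with $p_g=45$. Each has a natural \'etale double cover $S\to Y$ of irregularity $10$. Write $A=Alb(S)$.

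\begin{Thm}\label{2} Let $Y$ be any surface as in \ref{bit} or \ref{epw}. Pull-back to $S$ followed by push-forward to $Y$ gives an isomorphism $\h^2(A)\cong\h^2(Y)$. Thus
$$\h(Y)\cong \mathbf 1\oplus\h^2(A)\oplus\Lef^{2}.$$
The surfaces in \ref{bit} are not dominated by a product of curves.
\end{Thm}

Diaz starts from Bloch's description of the $0$-cycles on the Fano surface. Here the corresponding description is a consequence (Corollary \ref{bloch}), and the starting point is a Chern class formula for the diagonal. That method is due to Ellingsrud--Str{\o}mme \cite{ES} and Beauville \cite{B2}. Markman \cite{M} extended it to K3 surfaces by a computation on a blow-up, which we adapt, and B\"ulles \cite{Bu} turned it into a statement about Chow motives. For cubic threefolds the method was applied in cohomology by Li--Lin--Pertusi--Zhao (\cite{LLPZ} Lemma 7.5), so part \ref{cubic} is their argument combined with that of B\"ulles. The main contributions of this note are part \ref{enriques}, where the Chern class detects the graph of $\tau$ as well as the diagonal, and Theorem \ref{2}.

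These results fall well short of the Kimura--O'Sullivan conjecture that all Chow motives are finite-dimensional. Every motive obtained here is of Abelian type, and we do not decide whether the other eigenspace of $\tau$ is finite-dimensional, even for the surfaces $S$.

Section 2 contains the formula for the diagonal. Theorem \ref{1} is deduced in Section 3 and Theorem \ref{2} in Section 4. Chow groups, motives and cohomology have rational coefficients throughout.

\section{A Formula for the Diagonal}

In this section $X$ is any smooth projective variety and $\K\subset D^b(X)$ is an admissible subcategory. Its Serre functor $\Ser$ is the Serre functor of $X$ followed by the right adjoint of the inclusion. It is therefore given by a Fourier--Mukai kernel and can be applied to families of objects.

\begin{Def} Let $M$ be smooth and projective of pure dimension $m\geq2$. We call $\E\in D^b(X\times M)$ a complete family if its fibers $E_x$ lie in $\K$ and:
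\begin{enumerate}[label=(\roman*)]
\item $\Ext^i(E_x,E_y)=0$ for $i<0$, $\Hom(E_x,E_y)=0$ for $x\neq y$, and $\Hom(E_x,E_x)=\C$;
\item the Kodaira--Spencer map $T_xM\to\Ext^1(E_x,E_x)$ is bijective for every $x$.
\end{enumerate}
\end{Def}

\begin{Prop}\label{main} Let $\E$ be a complete family on $X\times M$.
\begin{enumerate}[label=(\alph*)]
\item\label{a} If $\Ext^i(E_x,E_y)=0$ for all $x,y$ and all $i\geq2$, then $\h(M)$ is generated by $X$.
\item\label{b} Suppose that $M$ has a fixed-point-free involution $\tau$ such that $\Ser\E\cong(id_X\times\tau)^*\E[2]$ up to a line bundle on $M$. Then $(M,\frac12(\Delta+(-1)^m\Gamma_\tau),0)$ is generated by $X$.
\end{enumerate}
\end{Prop}

\noindent We treat both cases together, writing $\Gamma=\emptyset$ in case \ref{a} and $\Gamma=\Gamma_\tau$ in case \ref{b}. In either case $\Gamma$ is disjoint from $\Delta$. Let $p_{ij}$ be the projections from $X\times M\times M$, and set
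$$K=Rp_{23*}R\mathcal{H}om(p_{12}^*\E,\,p_{13}^*\E).$$
This is a perfect complex on $M\times M$, with derived fiber $\RHom(E_x,E_y)$ at $(x,y)$. The proposition results from three claims.

\begin{claim} Away from $\Delta\cup\Gamma$, the complex $K[1]$ is a vector bundle. Near a point of $\Delta$, the complex $K$ is isomorphic to $[\OO\to\OO^m]$, in degrees $0,1$, and the entries of the differential generate the ideal of $\Delta$. Near a point of $\Gamma$, it is isomorphic to $[\OO^m\to\OO]$, in degrees $1,2$, and the entries generate the ideal of $\Gamma$.
\begin{proof}[Proof of Claim] In case \ref{b}, let $s$ be the automorphism $(x,y)\mapsto(y,\tau x)$ of $M\times M$, so that $s^{-1}(\Delta)=\Gamma$. Relative Serre duality gives
\begin{equation}\label{dual} K^\vee\cong s^*K[2]\quad\text{up to a line bundle.}\end{equation}
On fibers this reads $\Ext^i(E_x,E_y)^\vee\cong\Ext^{2-i}(E_y,E_{\tau x})$. So, in both cases, the fibers of $K$ have cohomology only in degrees $0,1,2$. Degree $0$ occurs only along $\Delta$ and degree $2$ only along $\Gamma$. This proves the first assertion.

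At $(x,x)$ the cohomology of the fiber has dimensions $1,m,0$. A minimal free model of $K$ near this point is therefore a map $u=(u_1,\dots,u_m):\OO\to\OO^m$. The $u_i$ vanish on $\Delta$, because $\Hom(E_y,E_y)\neq0$ for all $y$. Let $\xi$ be a tangent vector to $\{x\}\times M$ at $(x,x)$. The derivative of $u$ along $\xi$ is the obstruction to lifting $id_{E_x}$ to a map from $E_x$ to its first-order deformation along $\xi$. Up to sign, this is the Kodaira--Spencer class of $\xi$. Hence $du_1,\dots,du_m$ are independent, and the $u_i$ generate the ideal of $\Delta$. The last assertion follows from the second by (\ref{dual}).
\end{proof}
\end{claim}

\begin{claim} Let $M_1,M_2$ be connected components of $M$ such that $M_1\times M_2$ meets $\Delta\cup\Gamma$. Then, in $CH^m(M_1\times M_2)$,
\begin{equation}\label{formula} c_m(K[1])=\Delta+(-1)^m\Gamma.\end{equation}
\begin{proof}[Proof of Claim] Restrict everything to $M_1\times M_2$, where $K[1]$ has rank $m-1$ by the first claim. Let $\rho$ be the blow-up of $\Delta\sqcup\Gamma$. Let $D_0$ and $D_2$ be the exceptional divisors over $\Delta$ and $\Gamma$, with inclusions $j_0$ and $j_2$.

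The cohomology sheaves $\mathcal H^i$ of $L\rho^*K$ can be read off from the local models. Near $D_0$, the map $\OO\to\OO^m$ factors through a subbundle $\OO(D_0)\subset\OO^m$. Near $D_2$, the map $\OO^m\to\OO$ has image $\OO(-D_2)$. Thus $\mathcal H^0=0$, the sheaf $\mathcal H^2$ is a line bundle $N_2$ on $D_2$, and there is an exact sequence
$$0\to j_{0*}N_0\to\mathcal H^1\to\V\to0,$$
with $N_0$ a line bundle on $D_0$ and $\V$ a vector bundle of rank $m-1$. On fibers $P_0$ of $D_0\to\Delta$ and $P_2$ of $D_2\to\Gamma$, both isomorphic to $\pit^{m-1}$, we have
\begin{equation}\label{fibers}\begin{aligned}
N_0|_{P_0}&\cong\OO(D_0)|_{P_0}\cong\OO(-1), &\qquad \V|_{P_0}&\cong\OO^m/\OO(-1),\\
N_2|_{P_2}&\cong\OO, &\qquad \V|_{P_2}&\cong\ker(\OO^m\to\OO(1)).
\end{aligned}\end{equation}

For a line bundle $N$ on a smooth divisor $D$ with inclusion $j$, Riemann--Roch without denominators (\cite{F} Theorem 15.3) gives
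$$c(j_*N)=1+j_*\frac{1}{1+c_1(N)-D|_D},\qquad c(j_*N)^{-1}=1-j_*\frac{1}{1+c_1(N)}.$$
Now $\rho^*c(K[1])=c(\V)\,c(j_{0*}N_0)\,c(j_{2*}N_2)^{-1}$. Since $c_m(\V)=0$ and $D_0\cap D_2=\emptyset$, we obtain
$$\rho^*c_m(K[1])=j_{0*}\alpha_0+j_{2*}\alpha_2,$$
where $\alpha_0$ and $\alpha_2$ are the components of codimension $m-1$ of
$$\frac{c(\V|_{D_0})}{1+c_1(N_0)-D_0|_{D_0}}\qquad\text{and}\qquad-\frac{c(\V|_{D_2})}{1+c_1(N_2)}.$$
By (\ref{fibers}),
$$\deg\alpha_0|_{P_0}=\deg c_{m-1}(\V|_{P_0})=1,\qquad\deg\alpha_2|_{P_2}=-\deg c_{m-1}(\V|_{P_2})=(-1)^m.$$
A class of codimension $m-1$ on a $\pit^{m-1}$-bundle pushes forward to its fiber degree times the fundamental class of the base. Applying $\rho_*$ therefore gives (\ref{formula}).
\end{proof}
\end{claim}

Let $I\subset CH^*(M\times M)$ be the span of the composites $\beta\circ\alpha$, where $n\geq0$ and $\alpha\in CH^*(M\times X^n)$, $\beta\in CH^*(X^n\times M)$ are homogeneous. The next step is the argument of \cite{Bu}.

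\begin{claim} The cycle $\Delta+(-1)^m\Gamma$ lies in $I$.
\begin{proof}[Proof of Claim] The subspace $I$ is closed under intersection products. Indeed, if $\beta\circ\alpha$ and $\beta'\circ\alpha'$ pass through $X^n$ and $X^{n'}$, then
$$(\beta\circ\alpha)\cdot(\beta'\circ\alpha')=\beta''\circ\alpha''.$$
Here $\alpha''$ is the product of the pull-backs of $\alpha,\alpha'$ to $M\times X^{n+n'}$, and $\beta''$ is the product of the pull-backs of $\beta,\beta'$ to $X^{n+n'}\times M$. By Grothendieck--Riemann--Roch,
\begin{equation}\label{grr}\ch(K)=p_{23*}\big(p_{12}^*\ch(\E^\vee)\cdot p_{13}^*\ch(\E)\cdot p_1^*\mathrm{td}(X)\big),\end{equation}
so every $\ch_k(K)$ lies in $I$. Hence so does $c_m(K[1])$, which is a polynomial in them. The fundamental class of each component $M_1\times M_2$ also lies in $I$ (take $n=0$). Multiplying by these classes and summing (\ref{formula}) over the components that meet $\Delta\cup\Gamma$ proves the claim.
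\end{proof}
\end{claim}

To finish, let $e=\Delta$ in case \ref{a} and $e=\frac12(\Delta+(-1)^m\Gamma)$ in case \ref{b}. This is an idempotent. By the last claim it is a composite $\h(M)\xrightarrow{\alpha}N\xrightarrow{\beta}\h(M)$, with $N$ a finite sum of Tate twists of motives $\h(X^n)$. Since $(e\circ\beta)\circ(\alpha\circ e)=e$, the motive $(M,e,0)$ is a summand of $N$. This proves Proposition \ref{main}.

\section{Proof of Theorem \ref{1}}

We return to the threefolds of the introduction. We use the following known facts.

\begin{Prop}\label{facts} Let $X$ be a smooth cubic threefold, quartic double solid or Gushel--Mukai threefold.
\begin{enumerate}[label=(\roman*)]
\item\label{gg} {\em(\cite{GG})} The motive $\h(X)$ is the sum of $\h^1(J)\otimes\Lef$ and of powers of $\Lef$.
\item\label{serre} {\em(\cite{Ku2}, \cite{KP})} For a cubic, $\Ser^3\cong[5]$ on $\Ku(X)$. Otherwise $\Ser\cong\tau[2]$ with $\tau^2\cong id$. For a double solid, $\tau$ is induced by the covering involution.
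\item\label{lattice} {\em(\cite{Ku1})} The numerical Grothendieck group of $\Ku(X)$ has rank $2$, and its Euler form $\chi$ is unimodular. In a suitable basis $-\chi(v,v)=a^2+ab+b^2$ for a cubic. Otherwise $\chi$ is symmetric and $-\chi(v,v)=a^2+b^2$.
\item\label{stab} {\em(\cite{BLMS}, \cite{PY}, \cite{PR})} There are Serre-invariant stability conditions on $\Ku(X)$, that is, ones which $\Ser$ preserves up to the action of $\widetilde{GL}{}^+_2(\mathbb R)$.
\item\label{moduli} {\em(\cite{LLPZ}, \cite{PPZ})} For primitive $v$, the space $M(v)$ is nonempty, smooth and projective of dimension $1-\chi(v,v)$ if $X$ is any cubic, or a general threefold of the other two kinds.
\end{enumerate}
\end{Prop}

By \ref{gg}, a motive generated by $X$ is generated by $J$. So it is enough to check the hypotheses of Proposition \ref{main} for $M=M(v)$. Note that $m\geq 2$ by \ref{lattice}.

Since $v$ is primitive and $\chi$ is unimodular, there is $F\in\Ku(X)$ with $\chi(F,v)=1$. The moduli stack of stable objects is a $\mathbb G_m$-gerbe over $M$, and $\det\RHom(F,-)$ is a line bundle of weight one on it. The gerbe is therefore trivial, and there is a universal object $\E$ on $X\times M$. Its fibers are pairwise non-isomorphic stable objects of the same phase, and $T_xM=\Ext^1(E_x,E_x)$. Thus $\E$ is a complete family.

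\begin{proof}[Proof of Theorem \ref{1} \ref{cubic}] By Serre-invariance, $\Ser$ sends semistable objects of phase $\phi$ to semistable objects of phase $g(\phi)$, where $g$ is increasing and $g(\phi+1)=g(\phi)+1$. By \ref{serre}, $g^3(\phi)=\phi+5$. The inequality $g(\phi)\geq\phi+2$ would give $g^3(\phi)\geq\phi+6$, so $g(\phi)<\phi+2$. For $i\geq2$, the object $\Ser E_x[-i]$ thus has smaller phase than $E_y$, and
$$\Ext^i(E_x,E_y)^\vee\cong\Hom(E_y,\Ser E_x[-i])=0.$$
Now apply Proposition \ref{main} \ref{a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1} \ref{enriques}] Serre duality gives $\chi(E,F)=\chi(F,\tau E)$. As $\chi$ is symmetric and nondegenerate, $\tau$ acts trivially on numerical classes. By Serre-invariance, $\tau$ then preserves stability and changes all phases by the same even integer. This integer is zero because $\tau^2\cong id$. Consequently $\tau\E$ is again a family of stable objects of class $v$ and the given phase. It defines an involution $\tau$ of $M$, and
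$$\Ser\E\cong\tau\E[2]\cong(id_X\times\tau)^*\E[2]$$
up to a line bundle on $M$.

It remains to see that $\tau$ has no fixed point. The groups $\Ext^i(E_x,E_x)$ vanish outside degrees $0,1,2$, by Serre duality. The first two have dimensions $1$ and $m=1-\chi(v,v)$. So
$$\Hom(E_x,E_{\tau x})^\vee\cong\Ext^2(E_x,E_x)=0,$$
and $\tau x\neq x$. Proposition \ref{main} \ref{b} now applies. For even $m$, the motive it gives is $\h(M/\tau)$.
\end{proof}

\begin{Cor} Let $Z=M(v)$ in case \ref{cubic}, or $Z=M(v)/\tau$ with $m$ even in case \ref{enriques}. Then $Z$ satisfies the standard conjectures. If the Hodge conjecture holds for all powers of $J$, then it holds for all powers of $Z$.
\end{Cor}
\begin{proof} Both properties pass from the powers of $J$ to any variety whose motive is generated by $J$ (\cite{A} Lemma 4.2). The standard conjectures hold for complex Abelian varieties (\cite{Kl}).
\end{proof}

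\section{Bitangents and EPW Surfaces}

We first collect what is needed about finite-dimensional motives and about the surfaces $S\to Y$, and then prove Theorem \ref{2}. A motive is {\em finite-dimensional} if it is a sum $N_+\oplus N_-$ with $\wedge^nN_+=0$ and $\Sym^nN_-=0$ for some $n$.

\begin{Thm}[Kimura \cite{Ki}]\label{kimura} Motives of Abelian type are finite-dimensional, and so are summands of finite-dimensional motives. Let $N$ be finite-dimensional.
\begin{enumerate}[label=(\alph*)]
\item\label{rank} If $H^*(N)$ is concentrated in even degrees and has dimension $b$, then $\wedge^{b+1}N=0$.
\item\label{nil} An endomorphism of $N$ which is invertible on cohomology is invertible.
\end{enumerate}
\end{Thm}

In case \ref{bit}, let $X\to\pit^3$ be the double solid branched along the quartic. Then $S$ is the surface of lines on $X$, and the covering involution of $X$ acts freely on $S$ with quotient $Y$ (\cite{W}). In case \ref{epw}, $S$ is the double EPW surface (\cite{DK}). For general $W$, it is the minimal model of the surface of conics on a general Gushel--Mukai threefold $X$ (\cite{IM}, \cite{DK}). By \cite{JLLZ} it is then a space $M(v)$ with $\chi(v,v)=-1$, and $\tau$ is the involution of $S$ over $Y$.

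In both cases, $A$ is isogenous to the intermediate Jacobian of this threefold $X$, and
\begin{equation}\label{numbers} q(S)=10,\qquad q(Y)=0,\qquad p_g(Y)=45,\qquad b_2(Y)=190\end{equation}
(\cite{W}, \cite{DK}). Each family has an irreducible parameter space, so the topological type of $S\to Y$ is constant in each. We write $\tau$ for the covering involution of $S$.

\begin{Prop}\label{fd} The motive $\h(Y)$ is finite-dimensional for every $Y$ as in \ref{bit} or \ref{epw}.
\begin{proof} In case \ref{bit}, let $\E$ be the ideal sheaf of the universal line in $X\times S$. For a line $L$ we have $H^*(I_L)=H^*(I_L(-1))=0$, so $I_L$ lies in $\Ku(X)=\langle\OO_X,\OO_X(1)\rangle^\perp$. By Proposition \ref{facts} \ref{serre}, $\Ser\E\cong(id_X\times\tau)^*\E[2]$.

We check that $\E$ is complete. Negative Ext groups between sheaves vanish. Since $\Hom(I_L,\OO_X)=\C$, the group $\Hom(I_L,I_{L'})$ is $\C$ for $L=L'$ and zero otherwise. For the same reason, the Kodaira--Spencer map
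$$T_LS=\Hom(I_L,\OO_L)\to\Ext^1(I_L,I_L)$$
is injective. By Serre duality, $\Ext^i(I_L,I_L)$ is dual to $\Ext^{2-i}(I_L,I_{\tau L})$, which vanishes for $i\geq2$. Riemann--Roch gives $\chi(I_L,I_L)=-1$. So $\Ext^1(I_L,I_L)$ has dimension $2$, and the Kodaira--Spencer map is bijective. By Proposition \ref{main} \ref{b} and Proposition \ref{facts} \ref{gg}, $\h(Y)$ is of Abelian type.

In case \ref{epw}, Theorem \ref{1} \ref{enriques} gives the same conclusion for general $W$. For such $W$ we have $\wedge^{193}\h(Y)=0$, by (\ref{numbers}) and Theorem \ref{kimura} \ref{rank}. This is the vanishing of a cycle on $Y^{386}$ which is defined over the whole parameter space. By specialization (\cite{F} Section 20.3), it vanishes for every $W$.
\end{proof}
\end{Prop}

Since $q(Y)=0$, the involution $\tau$ acts by $-1$ on $H^1(S)$. The image of $H^2(A)=\wedge^2H^1(S)$ in $H^2(S)$ therefore lies in $H^2(S)^\tau=H^2(Y)$.

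\begin{Prop}\label{cup} The map $H^2(A)\to H^2(Y)$ is an isomorphism.
\begin{proof} The statement is topological, so we may take $X$ very general. Then (\ref{formula}) holds on $S\times S$ and reads
$$\Delta+\Gamma_\tau=\tfrac12c_1(K)^2+\ch_2(K).$$
Apply both sides to a form $\omega\in H^{2,0}(S)^\tau$. The left side gives $2\omega$. By (\ref{grr}), the action of $\ch_2(K)$ factors through Tate twists of the cohomology of $X$. It kills $\omega$, because $H^{p,q}(X)=0$ for $|p-q|\geq2$. Write the cohomology class of $c_1(K)$ as
$$d_1\otimes1+\mathcal P+1\otimes d_2,$$
with $d_1,d_2$ of type $(1,1)$ and $\mathcal P\in H^1(S)\otimes H^1(S)$. The component of $c_1(K)^2$ in $H^2\otimes H^2$ is $2d_1\otimes d_2+\mathcal P^2$, and $d_1\otimes d_2$ kills $\omega$. Thus $4\omega=(\mathcal P^2)_*\omega$, which is a sum of products of classes of degree one.

So $H^{2,0}(A)\to H^{2,0}(Y)$ is surjective. Both spaces have dimension $45$, so it is bijective. The kernel of $H^2(A)\to H^2(Y)$ is then a Hodge structure of type $(1,1)$, and is contained in $NS(A)_\Q$.

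By Picard--Lefschetz theory, $H^3(X)$ is spanned by conjugate vanishing cycles, so the monodromy group of the family of threefolds is Zariski dense in the symplectic group (\cite{De} Section 5). As $X$ is very general, $NS(A)_\Q$ is spanned by an ample class. This class has nonzero pull-back to $S$. Hence $H^2(A)\to H^2(Y)$ is injective, and both sides have dimension $190$.
\end{proof}
\end{Prop}

The next proof uses Serre's observation that a surface in an Abelian variety which is dominated by a product of curves is a sum of two curves.

\begin{Prop}\label{dpc} A surface $Y$ as in \ref{bit} is not dominated by a product of curves.
\begin{proof} Suppose it is. After fixing general points on all but two suitable factors, we have a dominant rational map from a product of two smooth projective curves to $Y$. It is defined outside a finite set, so the pull-back of $S\to Y$ extends to an \'etale cover of the product. Such a cover is dominated by a product of curves. We thus obtain a dominant rational map $C_1\times C_2\dashrightarrow S$. Its composite with the Abel--Jacobi map $S\to J$ is a morphism of the form $(c_1,c_2)\mapsto a_1(c_1)+a_2(c_2)$.

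We recall the differential of the Abel--Jacobi map from \cite{W}. Write $\pit^3=\pit(V)$, so that $T_0J=\Sym^2V$. Let $L\in S$ lie over the bitangent $\pit(U)$, on which the quartic equation restricts to $q^2$ with $q\in\Sym^2U^\vee$. Then the differential identifies $T_LS$ with the plane $q^\perp\subset\Sym^2U$.

Fix a general $c_2\in C_2$, and let $\xi\neq0$ span the image of $da_2$ at $c_2$. The image of $C_1\times\{c_2\}$ is a curve in $S$, and $\xi\in T_LS$ at its general point $L$. So $\xi\in q^\perp\subset\Sym^2U$ for infinitely many bitangents $\pit(U)$.

A tensor of rank $2$ in $\Sym^2U$ determines $U$. Hence $\xi=p^2$ for some $p\in V$, and $q(p)=0$ says that $[p]$ is a point of contact of infinitely many bitangents. These lie in the tangent plane at $[p]$, so every line through $[p]$ in that plane is a bitangent. The section $C$ of the quartic by this plane is reduced, since the Gauss map of a smooth quartic is finite. A general line through $[p]$ in the plane therefore meets $C$ transversally away from $[p]$. Being a bitangent, it can meet $C$ only at $[p]$. Then $C$ has multiplicity $4$ at $[p]$ and is a union of lines, contrary to hypothesis.
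\end{proof}
\end{Prop}

\begin{proof}[Proof of Theorem \ref{2}] Since $q(Y)=0$, the choice of a point gives a decomposition $\h(Y)=\mathbf1\oplus\h^2(Y)\oplus\Lef^2$. Let $\h^i(A)$ be the summands of Deninger--Murre \cite{DM}, and let $f:\h^2(A)\to\h^2(Y)$ be the morphism in the statement. By Proposition \ref{cup}, $f$ is an isomorphism on cohomology. So is its transpose $f^t:\h^2(Y)\to\h^{18}(A)(8)$.

The Lefschetz standard conjecture for $A$ (\cite{Kl}) provides a morphism $\lambda:\h^{18}(A)(8)\to\h^2(A)$ which is an isomorphism on cohomology. Put $g=\lambda\circ f^t$. The motives $\h^2(A)$ and $\h^2(Y)$ are finite-dimensional, the second by Proposition \ref{fd}. By Theorem \ref{kimura} \ref{nil}, both $g\circ f$ and $f\circ g$ are invertible. Hence $f$ is an isomorphism. The last assertion of the theorem is Proposition \ref{dpc}.
\end{proof}

Finally, we obtain the analogue for $Y$ of Bloch's theorem on the Fano surface.

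\begin{Cor}\label{bloch} The group $CH_0(Y)_{hom}$ is spanned by the push-forwards of the products $D\cdot D'$ with $D,D'\in Pic^0(S)$.
\begin{proof} By Theorem \ref{2}, $f$ identifies $CH_0(Y)_{hom}=CH^2(\h^2(Y))$ with $CH^2(\h^2(A))$. The latter is Beauville's group $CH^2_{(2)}(A)$, which is spanned by products of two elements of $Pic^0(A)=Pic^0(S)$ (\cite{B1}).
\end{proof}
\end{Cor}

\end{document}
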